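\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathbb K}
\newcommand{\JC}{\mathrm{JC}}
\newcommand{\HC}{\mathrm{HC}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\tr}{tr}

\title{The Hessian conjecture in dimension four\\ and in Lorentzian signature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the complex polynomials in four variables whose Hessian determinant is a nonzero constant. It follows that, over every field of characteristic zero, the four-dimensional Hessian conjecture is equivalent to the plane Jacobian conjecture. We also classify, in every dimension, the real polynomials with constant Hessian determinant and Lorentzian Hessian, and prove the Hessian conjecture for them unconditionally. This decides the real Hessian conjecture in every signature except $(2,2)$, where it is equivalent to the plane Jacobian conjecture over $\R$. Both classifications come from a rescaling argument and an instability theorem for polynomials with vanishing Hessian.
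\end{abstract}

\section{Introduction}

Let $k$ be a field of characteristic zero. A \emph{Keller map} is a polynomial map $k^n\to k^n$ whose Jacobian determinant is a nonzero constant. The Jacobian conjecture $\JC_n(k)$ says that every Keller map is an automorphism, that is, has a polynomial inverse. The Hessian conjecture $\HC_n(k)$ of Meng \cite{Meng} is the same statement for gradients: if $\phi\in k[x_1,\dots,x_n]$ and $\det\Hess\phi\in k^\times$, then $\nabla\phi$ is an automorphism. Applying it to $\ip{z}{F(u)}$ shows that $\HC_{2n}(k)$ implies $\JC_n(k)$ \cite{Meng}; see also \cite{BEred}.

\subsection*{Previous results}

The Hessian conjecture was proved for $n=2$ by Dillen \cite{Dillen} and for $n=3$ by de Bondt \cite{dB3}. In July 2026 Alp\"oge announced a counterexample to $\JC_3$, and Meng and Yang \cite{MY} used it to disprove $\HC_n$ for $n\ge5$. This leaves two open statements, $\JC_2$ and $\HC_4$. The only known implication between them was $\HC_4\Rightarrow\JC_2$. Ni \cite{Ni} proved $\HC_4$ for $\deg\phi\le4$. Earlier, de Bondt and van den Essen \cite{BEnil} had proved it when $\Hess\phi-I$ is nilpotent.

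Over $\R$ the signature of $\Hess\phi$ is the same at every point. If it is definite, then $\phi$ is quadratic by the J\"orgens--Calabi--Pogorelov theorem \cite{Pog}. Liu \cite{Liu} studied signature $(3,1)$. He proved the conjecture there whenever $\phi$ has a \emph{constant pivot}, a nonzero constant vector $\xi$ with $D_\xi^2\phi$ constant, and he gave a normal form for such $\phi$. He found a pivot when $\deg\phi\le5$ and under several other hypotheses, and left the general case open.

\subsection*{New results}

\begin{mainthm}\label{A}
A polynomial $\phi$ on $\C^4$ has nonzero constant Hessian determinant if and only if, in suitable affine coordinates, it has one of the following forms:
\begin{enumerate}
\item[\rm(I)] $\phi=z_1F_1(u_1,u_2)+z_2F_2(u_1,u_2)+g(u_1,u_2)$, where $F=(F_1,F_2)$ is a Keller map;
\item[\rm(II)] $\phi=st+\psi(s,y_1,y_2)$, where $\det\Hess_y\psi\in\C^\times$.
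\end{enumerate}
\end{mainthm}

\begin{mainthm}\label{B}
For every field $k$ of characteristic zero,
\[
\HC_4(k)\iff\JC_2(k).
\]
More precisely, the counterexamples to $\HC_4(k)$ are exactly the polynomials that have the form {\rm(I)} in some $k$-linear coordinates, with $F$ a counterexample to $\JC_2(k)$.
\end{mainthm}

We do not settle $\JC_2$. The next theorem is unconditional. Its case $n=4$ solves the problem of \cite{Liu}.

\begin{mainthm}\label{C}
Let $n\ge2$. A real polynomial $\phi$ on $\R^n$ has constant Hessian determinant and Hessian of signature $(n-1,1)$ if and only if, in suitable affine coordinates $(t,s,y)\in\R\times\R\times\R^{n-2}$,
\begin{equation}\label{wave}
\phi=st+\tfrac12\ip{A(s)y}{y}+\ip{b(s)}{y}+g(s),
\end{equation}
where $A,b,g$ are polynomial in $s$ and $A(s)$ is symmetric and positive definite with constant determinant. For every such $\phi$, the map $\nabla\phi$ is an automorphism.
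\end{mainthm}

\begin{maincor}\label{D}
\leavevmode
\begin{enumerate}
\item[\rm(a)] Let $\phi\in k[x_1,\dots,x_4]$ and $\det\Hess\phi=\kappa\in k^\times$. If $\deg\phi\le101$, or if $\kappa$ is not a square in $k$, then $\nabla\phi$ is an automorphism.
\item[\rm(b)] The real Hessian conjecture in signature $(p,q)$ is true if $\min(p,q)\le1$, is equivalent to $\JC_2(\R)$ if $(p,q)=(2,2)$, and is false in all other cases.
\end{enumerate}
\end{maincor}

The negative cases in (b) come from the example of \cite{MY}.

\subsection*{Method}

As in \cite{dB3,Liu}, we compare $\phi$ with a limit whose Hessian determinant vanishes. Those papers use leading forms for positive weights. In four variables all such leading forms can have vanishing Hessian, in all linear coordinates \cite{dB3}. We instead dilate $\phi$ about an arbitrary point and then minimise its norm over $\SL_n$. This combines the affine normalisation used for the convex Monge--Amp\`ere equation \cite{Pog} with the minimal vectors of Kempf and Ness \cite{KN}; for a related use of such minima, see \cite{Gr}.

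If the minimal norms were unbounded, we would obtain an $\SL_n$-semistable polynomial with vanishing Hessian. Section~\ref{sec:unst} shows that none exists in our two settings. For homogeneous polynomials in four variables this follows from Gordan--Noether \cite{GN}. We need it for all polynomials. Partial classifications of these are in \cite{BEsing,dBrank}; we give a direct proof that does not use them.

Section~\ref{sec:ren} deduces that every point lies on a plane on which $\phi$ is affine (in $\C^4$), or on a null hyperplane on which $\phi$ has degree at most two (in Lorentzian signature). Sections~\ref{sec:lor} and~\ref{sec:four} turn these statements into normal forms.

\section{Preliminaries}

Let $\K$ be $\R$ or $\C$, and let $V=\K^n$. For the polynomial under discussion, $H_x$ and $c_x$ denote its second and third derivatives at $x$. They are symmetric bilinear and trilinear forms on $V$. We write $H\xi$ for the covector $H(\xi,\cdot)$.

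Vector fields and distributions are analytic on a nonempty connected open set $U\subset V$, which we shrink when convenient. The ordinary derivative of $Y$ along $X$ is $D_XY$, so that
\begin{equation}\label{flat}
D_XD_Y-D_YD_X=D_{[X,Y]}.
\end{equation}
For distributions, $D_{\Delta_1}\Delta_2\subset\Delta_3$ means that $D_XY$ is a section of $\Delta_3$ whenever $X,Y$ are sections of $\Delta_1,\Delta_2$. We also write $V$ for the full tangent distribution.

Suppose $D_\Delta\Delta\subset\Delta$. Then $\Delta$ is integrable, and its leaves are open pieces of the affine subspaces $x+\Delta_x$. A distribution $\Delta'$ with $D_\Delta\Delta'\subset\Delta'$ is constant on each leaf. For $\xi\in\Delta_x$, the \emph{splitting operator} (compare \cite{Ferus}) is
\[
C^\Delta_\xi\in\operatorname{End}(V/\Delta_x),\qquad C^\Delta_\xi X=D_X\xi \bmod \Delta_x .
\]
Here $\xi$ is extended to a section of $\Delta$. The result is independent of the extension and linear in $\xi$. We often use that a polynomial identity on a leaf holds on the whole affine subspace containing it.

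\begin{lemma}\label{leaf}
Let $f$ be a polynomial, and suppose $D_\Delta\Delta\subset\Delta$ and $H(\Delta,\Delta)=0$. For $x\in U$ and every $\xi\in\Delta_x$, the covector $df_{x+\xi}-df_x$ vanishes on $\Delta_x$, and
\[
(df_{x+\xi}-df_x)\circ(I+C^\Delta_\xi)=H_x\xi\quad\text{on }V/\Delta_x .
\]
\end{lemma}

\begin{proof}
The polynomial $f$ is affine on each subspace $y+\Delta_y$, which gives the first claim. Extend $\xi$ to a section. Differentiating $f(y+\xi_y)=f(y)+df_y(\xi_y)$ at $y=x$ along $X$ gives
\[
df_{x+\xi}(X+D_X\xi)=df_x(X+D_X\xi)+H_x(\xi,X).\qedhere
\]
\end{proof}

\begin{lemma}\label{nil}
Let $(W,\ip{\cdot}{\cdot})$ be a nondegenerate quadratic space over $\K$ with no totally isotropic plane. Let $\mathcal A\neq0$ be a linear space of nilpotent self-adjoint operators on $W$. There is a null line $\ell$ such that
\[
A\ell=0,\qquad A\ell^\perp\subset\ell,\qquad AW\subset\ell^\perp\qquad(A\in\mathcal A).
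\]
For each nonzero $A\in\mathcal A$, the line $\ell$ is the image of the last nonzero power of $A$. The space $\ell^\perp/\ell$ is anisotropic, that is, it has no nonzero null vector.
\end{lemma}

\begin{proof}
The last nonzero power of a nonzero nilpotent self-adjoint operator has totally isotropic image. In particular, an anisotropic space carries no such operator.

For $0\ne A\in\mathcal A$ this image is a null line $\ell=\K\nu$. We have $A\ell=0$, hence $AW\subset\ell^\perp$. The space $\ell^\perp/\ell$ is anisotropic by hypothesis, so $A$ induces zero on it. Thus the form $\ip{A\,\cdot}{\cdot}$ vanishes on $\ell^\perp$, and
\[
A=\ip{\nu}{\cdot}v+\ip{v}{\cdot}\nu\qquad\text{with }0\neq v\in\ell^\perp .
\]

It remains to show that $\ell$ is independent of $A$. Suppose $A_1,A_2\in\mathcal A$ have data $(\nu_1,v_1)$ and $(\nu_2,v_2)$ with $\nu_1,\nu_2$ independent. We may scale so that $\ip{\nu_1}{\nu_2}=1$. Since every $A_1+tA_2$ is nilpotent,
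\[
0=\tfrac12\tr(A_1A_2)=\ip{v_1}{v_2}+\ip{\nu_1}{v_2}\ip{\nu_2}{v_1},\qquad
0=\tfrac12\tr(A_1^2A_2)=\ip{v_1}{v_1}\ip{\nu_1}{v_2}.
\]
If $v_1$ is not null, the second equation gives $\ip{\nu_1}{v_2}=0$. If $v_1$ is null, it is a nonzero multiple of $\nu_1$, and the first equation gives the same conclusion. By symmetry $\ip{\nu_2}{v_1}=0$, and then $\ip{v_1}{v_2}=0$. The vectors $v_1,v_2$ are orthogonal to both $\nu_1$ and $\nu_2$, so they are not null. Now $A_1+A_2$ sends each of $\nu_2,v_1,\nu_1,v_2$ to a nonzero multiple of the next, cyclically. This contradicts nilpotency.
\end{proof}

\section{Polynomials with vanishing Hessian}\label{sec:unst}

Call a polynomial $f$ on $V$ \emph{admissible} in either of the following cases:
\begin{enumerate}
\item[(R)] $\K=\R$, and $H_x$ has at most one negative eigenvalue for every $x$;
\item[(C)] $\K=\C$ and $n=4$.
\end{enumerate}
Fix $d\ge2$. Let $\mathcal P$ be the span of the monomials of degrees $2,\dots,d$, with any norm. An element $p\in\mathcal P$ is \emph{unstable} if
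\[
\inf_{g\in\SL(V)}\|p\circ g\|=0 .
\]
For $\deg f\le d$ and $x\in V$, define $f^x\in\mathcal P$ by $f^x(v)=f(x+v)-f(x)-df_x(v)$.

\begin{theorem}\label{unst}
If $f$ is admissible and $\det\Hess f\equiv0$, then $f^x$ is unstable for every $x\in V$.
\end{theorem}

\begin{proof}
Consider the weight vectors
\begin{equation}\label{weights}
(1,0,\dots,0),\qquad (1,1,0,\dots,0,-1)\ \ (n\ge3),\qquad (2,1,-1,-1)\ \ (n=4).
\end{equation}
For such a vector $w$, let $\mathcal P_w\subset\mathcal P$ be the span of the monomials of weight at most $0$. Let $\mathcal N$ be the set of $p\in\mathcal P$ that lie in some $\mathcal P_w$ after a linear change of coordinates.

Every element of $\mathcal N$ is unstable. Indeed, the mean $\bar w$ of the weights is positive. The substitution $x_i\mapsto\tau^{w_i-\bar w}x_i$ has determinant one and sends each element of $\mathcal P_w$ to $0$ as $\tau\to+\infty$.

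The set $\mathcal N$ is closed. Indeed, $\mathcal P_w$ is invariant under upper triangular substitutions. By Gram--Schmidt, the coordinate change in the definition of $\mathcal N$ can therefore be taken in the compact group $\mathrm O(n)$ or $\mathrm U(n)$.

It thus suffices to show that \emph{every nonempty open set $U$ contains a point $x$ with $f^x\in\mathcal N$.}

\medskip\noindent\textbf{Step 1: a flag of distributions.}
Shrink $U$ so that $K=\ker H\neq0$ has constant rank. For a section $T$ of $K$, differentiating $HT=0$ gives
\begin{equation}\label{sym}
H(D_XT,Y)=-c(T,X,Y)=H(D_YT,X).
\end{equation}
Hence $D_KK\subset K$, and the operators $C^K_T$ are self-adjoint on the nondegenerate space $(V/K_x,H_x)$.

The covector $df$ is constant on each subspace $y+K_y$. In particular $H_{x+tT}$ vanishes on $K_x\times V$. Differentiating $df_{y+tT_y}=df_y$ at $y=x$ gives
\[
H_{x+tT}\circ(I+tC^K_T)=H_x\quad\text{on }V/K_x .
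\]
Taking determinants shows that $\det(I+tC_T^K)$ divides a nonzero constant in $\K[t]$. So $C^K_T$ is nilpotent.

If these operators all vanish throughout $U$, then $K$ is constant. In that case $f^x$ is independent of one linear coordinate, and $f^x\in\mathcal N$ by the first weight in \eqref{weights}.

Otherwise, shrink $U$ so that some section $T$ has $C_T^K\ne0$ with constant nilpotency order. In case (R) the space $V/K_x$ has at most one negative square, and in case (C) it has dimension at most three. So Lemma~\ref{nil} applies at each point, and $\ell$ varies analytically. Let $L$ and $E$ be the preimages of $\ell$ and $\ell^\perp$. Then
\[
K\subset L\subset E\subset V,\qquad \dim L=\dim K+1\ge2,\qquad \dim E=n-1 .
\]
With respect to $H$ we have $L^\perp=E$ and $E^\perp=L$. The form $H$ is anisotropic on $E/L$, and positive definite there in case (R). Moreover
\begin{equation}\label{DK}
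D_LK\subset K,\qquad D_EK\subset L,\qquad D_VK\subset E .
\end{equation}

Choose a section $\nu$ spanning $L/K$ and put $\theta=H\nu$, so that $E=\ker\theta$. Choose a vector field $N$ with $\theta(N)=1$. Define bilinear forms on $E$ by
\[
\delta(X,Y)=H(D_X\nu,Y),\qquad \alpha(X,Y)=(D_X\theta)(Y)=-\theta(D_XY).
\]
Differentiating $\theta=H\nu$ and $H(\nu,\nu)=0$ gives
\begin{equation}\label{ad}
\alpha(X,Y)=c(\nu,X,Y)+\delta(X,Y),\qquad c(\nu,\nu,X)=-2\delta(X,\nu).
\end{equation}
In particular $\theta([X,Y])=\delta(Y,X)-\delta(X,Y)$ for sections $X,Y$ of $E$. By \eqref{DK}, the condition $\delta=0$ is equivalent to $D_EL\subset L$. We prove it in Steps 2--4.

\medskip\noindent\textbf{Step 2: $D_LL\subset L$ and $D_EL\subset E$.}

\emph{Case 1: $D_EK\subset K$ throughout $U$.} By \eqref{sym}, $D_VK\subset E^\perp=L$. After shrinking, $L$ is spanned by $K$ and $D_NT$ for some section $T$ of $K$. For a section $X$ of $E$,
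\[
D_XD_NT=D_ND_XT+D_{[X,N]}T\in L .
\]
So $D_EL\subset L$ and $\delta=0$.

\emph{Case 2: otherwise.} After shrinking, some section $T$ of $K$ satisfies $D_ET\not\subset K$ at every point. Put $v=-D_NT$, a section of $E$, and $\beta=H(v,\cdot)|_E$. By \eqref{sym} and \eqref{DK},
\[
D_XT\equiv-\beta(X)\nu \bmod K\quad(X\in E),\qquad
D_XT\equiv-\theta(X)v \bmod L\quad(X\in V).
\]
Thus $\beta\ne0$ and $v\notin L$. Multiplying $T$ by a function, we arrange that $H(v,v)=1$.

Apply \eqref{flat} to $T$ for sections $X,Y$ of $E$. Reduce modulo $L$ and pair with $Z\in E$. This gives
\[
\beta(X)\delta(Y,Z)-\beta(Y)\delta(X,Z)=\bigl(\delta(X,Y)-\delta(Y,X)\bigr)\beta(Z).
\]
Put $\mu=\delta(\cdot,v)$ and $a=\mu(v)$. Taking $Y=Z=v$ gives $\delta(v,\cdot)=2\mu-a\beta$. Taking only $Y=v$ then gives
\begin{equation}\label{delta}
\delta(X,Z)=2\beta(X)\mu(Z)+\mu(X)\beta(Z)-2a\beta(X)\beta(Z).
\end{equation}

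We know that $\beta|_L=0$, and we claim that $\mu|_L=0$. Since $\delta(v,K)=0$, we have $\mu|_K=0$. Next, $-D_\nu v=D_ND_\nu T+D_{[\nu,N]}T$ lies in $E$ by \eqref{DK}. Hence, by \eqref{ad},
\[
0=\alpha(\nu,v)=-2\delta(v,\nu)+\delta(\nu,v)=-3\mu(\nu).
\]
This proves the claim. Now \eqref{delta} gives $\delta(L,E)=\delta(E,L)=0$. Together with \eqref{DK}, these are the two required inclusions.

\medskip\noindent\textbf{Step 3: polynomiality along $L$.}
Fix $x\in U$ and write $C=C^L_\nu$. By Step 2, $C$ preserves $E_x/L_x$, so $\theta\circ C=m\theta$ for a scalar $m$. Lemma~\ref{leaf} gives, for small $t$,
\[
df_{x+t\nu}-df_x=\frac{t}{1+mt}\,\theta_x .
\]
The left side is polynomial in $t$, so $m=0$. As $x$ was arbitrary, we obtain
\begin{equation}\label{DVL}
D_VL\subset E,\qquad df_{x+t\nu_x}=df_x+t\theta_x\quad(x\in U,\ t\in\K).
\end{equation}

In particular $H_{x+t\nu}\nu_x=\theta_x$. Also $H_{x+t\nu}K_x=0$: this holds for small $t$ because $K$ is constant on the leaves of $L$, and hence for all $t$. So $H_{x+t\nu}$ induces a symmetric form $Q_t$ on $E_x/L_x$, polynomial in $t$. Differentiating the second identity in \eqref{DVL} with respect to $x$ gives
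\begin{equation}\label{Qt}
Q_t\bigl((I+tC)X,Y\bigr)=Q_0(X,Y)+t\alpha(X,Y)\qquad(X,Y\in E_x).
\end{equation}
This also shows that $\alpha$ descends to $E_x/L_x$.

\medskip\noindent\textbf{Step 4: $\delta=0$.}
Only Case 2 remains. For a section $X$ of $E$, the field $-D_Xv=D_ND_XT+D_{[X,N]}T$ lies in $E$, because $D_VL\subset E$. So $\alpha(X,v)=0$.

Regard $C$ as an operator on $E_x/L_x$, and let $C^*$ be its $Q_0$-adjoint. By \eqref{Qt}, for small $t$,
\[
Q_t(X,v)=Q_0\bigl((I+tC)^{-1}X,v\bigr)=\sum_{j\ge0}(-t)^jQ_0\bigl(X,(C^*)^jv\bigr).
\]
The left side is polynomial in $t$, so $(C^*)^jv=0$ for large $j$.

Write $\mu=Q_0(av+u,\cdot)$ with $u\in E_x/L_x$ orthogonal to $v$. Since $\delta(X,Z)=Q_0(X,C^*Z)$, formula \eqref{delta} gives
\[
C^*v=av+u,\qquad C^*u=2Q_0(u,u)\,v .
\]
If $u\neq0$, then $Q_0(u,u)\ne0$, so $C^*$ restricts to an invertible operator on the span of $v$ and $u$. This is impossible. So $u=0$, and then $a=0$. Thus $\mu=0$ and $\delta=0$.

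In both cases we now have
\begin{equation}\label{final}
D_EL\subset L,\qquad D_VL\subset E,\qquad Q_t=Q_0+t\alpha .
\end{equation}

\medskip\noindent\textbf{Step 5: the case $\alpha\not\equiv0$.}
This cannot occur in case (R). Suppose $H'=H_{x+t\nu}$ were negative on a vector $Y\in E_x$. Then $H'$ would be positive semidefinite on the $H'$-orthogonal complement of $Y$. That complement contains the null vector $\nu_x$, so $H'\nu_x=0$. But $H'\nu_x=\theta_x\ne0$. Therefore $Q_0+t\alpha$ is positive semidefinite for every real $t$, which forces $\alpha=0$.

In case (C), shrink $U$ so that $\alpha$ vanishes nowhere. Then $E\neq L$, so $\dim L=2$ and $\alpha$ is a nonzero form on the line $E/L$. Let $\xi$ and $X$ be sections of $L$ and $E$. By \eqref{final}, both $D_N\xi$ and
\[
D_XD_N\xi=D_ND_X\xi+D_{[X,N]}\xi
\]
lie in $E$. So $\alpha(X,D_N\xi)=0$, and hence $D_N\xi\in L$. Thus $D_VL\subset L$, and $L$ is a constant plane.

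Since $H(L,L)=0$, in suitable linear coordinates
\[
f^x=z_1b_1(u)+z_2b_2(u)+g(u),\qquad u=(u_1,u_2),\quad b_1(0)=b_2(0)=0 .
\]
Its Hessian determinant is the square of the Jacobian determinant of $(b_1,b_2)$, and it vanishes. After a linear change of $z$ we may therefore assume that $db_1(0)=0$. Giving $(z_1,z_2,u_1,u_2)$ the weights $(2,1,-1,-1)$ shows that $f^x\in\mathcal N$.

\medskip\noindent\textbf{Step 6: the case $\alpha\equiv0$.}
Now $D_EE\subset E$. So the leaves of $E$ are pieces of hyperplanes, and $L$ is constant on each of them. Move a point $x\in U$ to the origin and replace $f$ by $f^x$. Choose linear coordinates $(z,y,s)$, with $s$ scalar and the block $y$ possibly empty, such that
\[
E_0=\{s=0\},\qquad L_0=\{y=0,\ s=0\}.
\]
At the point $(0,0,\sigma)$, for small $\sigma$, we can write
\[
L=\bigl\{(z,\ \sigma B_1(\sigma)z,\ \sigma^2B_2(\sigma)z)\bigr\},\qquad
E=L\oplus\bigl\{(0,\ y,\ \sigma B_3(\sigma)y)\bigr\}
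\]
with analytic matrices $B_i$. The factor $\sigma^2$ expresses $D_VL\subset E$ at the origin. Put
\[
\Psi(z,y,\sigma)=\bigl(z,\ \ y+\sigma B_1(\sigma)z,\ \ \sigma+\sigma B_3(\sigma)y+\sigma^2B_2(\sigma)z\bigr).
\]
For fixed $\sigma$ this is an affine parametrisation of the hyperplane containing the leaf through $(0,0,\sigma)$, and the $z$-directions span $L$. Since $H(L,E)=0$ and $df_0=0$,
\[
f\circ\Psi=g(y,\sigma)+\sigma B_4(\sigma)z
\]
with $g$ and $B_4$ analytic.

Give the $z$-variables weight $1$, the $y$-variables weight $0$, and $s$ and $\sigma$ weight $-1$. Every monomial in the power series $f\circ\Psi$ has weight at most $0$. The three blocks of $\Psi$ have top weights $1,0,-1$. Their top parts form the polynomial map $\Psi_0$ obtained by replacing each $B_i(\sigma)$ by $B_i(0)$. The differential of $\Psi_0$ at the origin is the identity. So if $f^+$ is the top-weight part of $f$, then $f^+\circ\Psi_0$ is nonzero and is the top-weight part of $f\circ\Psi$. Hence $f$ has weight at most $0$.

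There are at least two $z$-variables. Lowering the weight of all but two of them to $0$ shows that $f\in\mathcal N$, by the second weight in \eqref{weights}.
\end{proof}

\section{Rescaling}\label{sec:ren}

\begin{proposition}\label{ren}
Let $\phi$ be admissible with $\det\Hess\phi\equiv\kappa\ne0$. Fix $x\in V$ and write $\phi^x=q+r$, where $q$ is the quadratic part. Then there are $o_j\in\mathrm O(q)$ with $r\circ o_j\to0$.
\end{proposition}

\begin{proof}
Let $r_i$ be the part of $r$ of degree $i$. For integers $j\ge1$ put
\[
p_j(v)=j^{-2}\phi^x(jv)=q(v)+\sum_{i\ge3}j^{\,i-2}r_i(v).
\]
For $g\in\SL(V)$, the polynomial $p_j\circ g$ is admissible and has Hessian determinant $\kappa$. In particular $\inf_g\|p_j\circ g\|>0$. Choose $g_j\in\SL(V)$ with
\[
M_j:=\|p_j\circ g_j\|\le2\inf_{g\in\SL(V)}\|p_j\circ g\| .
\]

Suppose that $M_j$ is unbounded. Along a subsequence, $M_j\to\infty$ and $M_j^{-1}p_j\circ g_j$ converges to some $f\in\mathcal P$. Admissibility is a closed condition, so $f$ is admissible. Also
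\[
\det\Hess f=\lim\kappa M_j^{-n}=0,\qquad \|f\circ g\|\ge\tfrac12\quad(g\in\SL(V)).
\]
Since $f=f^0$, this contradicts Theorem~\ref{unst}.

So $M_j$ is bounded. Separating homogeneous parts, we find that $q\circ g_j$ is bounded and that $r\circ g_j\to0$. Along a subsequence $q\circ g_j\to q_\infty$. The form $q_\infty$ is nondegenerate, because it has the same determinant as $q$. The map $b\mapsto q_\infty\circ b$ from $\mathrm{GL}(V)$ to quadratic forms is a submersion at $I$. So for large $j$ we have $q\circ g_j=q_\infty\circ b_j$ with $b_j\to I$. In particular $q=q_\infty\circ b$ for some $b\in\mathrm{GL}(V)$. Take $o_j=g_jb_j^{-1}b$.
\end{proof}

If $q$ is real and positive definite, then $\mathrm O(q)$ is compact and $r=0$. This recovers the polynomial case of the J\"orgens--Calabi--Pogorelov theorem. In the other cases we get the following.

\begin{corollary}\label{ruled}
Let $\phi$ be a polynomial with nonzero constant Hessian determinant.
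\begin{enumerate}
\item[\rm(a)] If $\phi$ is real and its Hessian has signature $(n-1,1)$, with $n\ge2$, then every point lies on an affine hyperplane on which $\phi$ restricts to a polynomial of degree at most two with degenerate Hessian.
\item[\rm(b)] If $V=\C^4$, then every point lies on an affine plane on which $\phi$ is affine.
\end{enumerate}
\end{corollary}

\begin{proof}
Use the notation of Proposition~\ref{ren}. In case (a), choose coordinates $(t,y,s)$ with $q=st+|y|^2$, and put $W=\{s=0\}$. In case (b), choose coordinates $(z_1,z_2,u_1,u_2)$ with $q=z_1u_1+z_2u_2$, and put $W=\{u=0\}$.

By the Cartan decomposition, $o_j=k_ja_jk_j'$, where $k_j,k_j'$ lie in a fixed compact subgroup of $\mathrm O(q)$ and $a_j$ has the form
\[
\operatorname{diag}(\lambda,1,\dots,1,\lambda^{-1})\quad\text{or}\quad
\operatorname{diag}(\lambda_1,\lambda_2,\lambda_1^{-1},\lambda_2^{-1}),
\]
respectively, with real $\lambda,\lambda_1,\lambda_2\ge1$. Then $r\circ k_ja_j\to0$, and we may assume that $k_j\to k_\infty$. For $w\in W$ the vectors $a_j^{-1}w$ are bounded, so
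\[
r(k_\infty w)=\lim\,(r\circ k_ja_j)(a_j^{-1}w)=0 .
\]
Thus $r$ vanishes on $k_\infty W$. The restriction of $q$ to this subspace is degenerate in case (a) and zero in case (b). Take the affine subspace $x+k_\infty W$.
\end{proof}

\section{Lorentzian signature}\label{sec:lor}

The following lemma produces a constant pivot in the sense of \cite{Liu}. It is used in both classifications.

\begin{lemma}\label{pivot}
Let $\phi$ be a polynomial on $\K^n$ with nonzero constant Hessian determinant. Let $s\ne0$ be a linear form and put $\eta=H^{-1}ds$. Suppose that, on some nonempty open set, $ds(\eta)=0$ and the line $\K\eta$ depends only on $s$. Then, after adding a constant to $s$, there are affine coordinates $(t,s,y)$ in which
\[
\phi=st+\psi(s,y).
\]
For any polynomial of this form, $\Hess\phi$ is congruent at each point to the orthogonal sum of a hyperbolic plane and $\Hess_y\psi$, and $\det\Hess\phi=-\det\Hess_y\psi$.
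\end{lemma}

\begin{proof}
The field $\eta$ is polynomial and has no zero in $\C^n$. The identities $ds(\eta)=0$ and $\eta\wedge D_X\eta=0$, for constant $X\in\ker ds$, hold on all of $\C^n$. So on each complex hyperplane $s=\text{const}$, the field $\eta$ is a fixed vector times a polynomial without zeros, and is therefore constant. Thus $\eta=\eta(s)$. Now
\[
d\bigl(d\phi(\eta)\bigr)=\bigl(1+d\phi(\eta')\bigr)\,ds .
\]
Hence $d\phi(\eta)$ depends only on $s$, and so does $d\phi(\eta')$. Since
\[
d\bigl(d\phi(\eta')\bigr)=H\eta'+d\phi(\eta'')\,ds,
\]
the covector $H\eta'$ is a multiple of $ds$. That is, $\eta'$ is a multiple of $\eta$. So $\eta$ has constant direction, and having no complex zero, it is constant.

As $ds(\eta)=0$, there are linear coordinates $(t,s,y)$ with $\partial_t=\eta$. Then $d(\partial_t\phi)=ds$, which gives the stated form. The last assertion follows from
\[
\Hess\phi=\begin{pmatrix}0&1&0\\1&*&*\\0&*&\Hess_y\psi\end{pmatrix}.\qedhere
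\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
Let $\phi$ have constant Hessian determinant and signature $(n-1,1)$. If $\phi$ is quadratic, then \eqref{wave} is linear algebra. So let $d=\deg\phi\ge3$, and let $\phi_d$ be the leading form.

The form $\phi_d$ vanishes on the direction of each hyperplane given by Corollary~\ref{ruled}(a). It has finitely many linear factors up to scalars, so only finitely many directions occur. The hyperplanes cover $\R^n$, so infinitely many of them are level sets of one linear form $s$.

Take linear coordinates $(s,z)$. The third $z$-derivatives of $\phi$ and the determinant $\det\Hess_z\phi$ vanish on infinitely many hyperplanes, so they vanish identically. Thus $\Hess_z\phi$ is a singular matrix depending only on $s$. Fix a value of $s$, and let $e\in\ker ds$ be a nonzero vector in the kernel of this matrix. At every point of the corresponding hyperplane, $He$ is a nonzero multiple of $ds$. So Lemma~\ref{pivot} applies, and $\phi=st+\psi(s,y)$.

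The polynomial $\psi$ has degree at most two in $y$, because $\phi$ has degree at most two on each level set of $s$. This gives \eqref{wave}. The last assertion of Lemma~\ref{pivot} gives both the conditions on $A$ and the converse.

Finally, $A(s)^{-1}$ is polynomial in $s$. The equation $\nabla\phi=(p_t,p_s,p_y)$ has the polynomial solution
\[
s=p_t,\qquad y=A(s)^{-1}\bigl(p_y-b(s)\bigr),\qquad t=p_s-\partial_s\psi(s,y).\qedhere
\]
\end{proof}

\section{Four variables}\label{sec:four}

\begin{proof}[Proof of Theorem~\ref{A}]
The Hessian determinants of (I) and (II) are $(\det dF)^2$ and $-\det\Hess_y\psi$. This proves sufficiency. It also shows that, for necessity, it is enough to bring $\phi$ to one of the two shapes; the side conditions then follow.

Let $\det\Hess\phi\in\C^\times$. If $\phi$ is quadratic, it has the form (I). So assume $d=\deg\phi\ge3$.

\medskip\noindent\textbf{Step 1: a foliation by planes.}
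The affine planes on which $\phi$ is affine form an algebraic variety. By Corollary~\ref{ruled}(b), it has an irreducible component $\mathcal F$ for which the projection
\[
\{(\Pi,x):\Pi\in\mathcal F,\ x\in\Pi\}\longrightarrow\C^4
\]
is dominant. This map is a submersion at some $(\Pi,x)$ with $\Pi$ a smooth point of $\mathcal F$. Then $T_\Pi\mathcal F$ maps onto $V/T_x\Pi$. Choose a two-dimensional analytic submanifold of $\mathcal F$ through $\Pi$ whose tangent space maps isomorphically. By the inverse function theorem, its planes foliate a neighbourhood $U$ of $x$.

Let $L$ be the tangent distribution of this foliation. Then $D_LL\subset L$ and $H(L,L)=0$. The map $x\mapsto L_x$ into the Grassmannian is constant on leaves. Shrink $U$ so that this map has constant rank, which is at most two.

\medskip\noindent\textbf{Step 2: the rank is at most one.}
Suppose that it is two. The leading form $\phi_d$ vanishes on each $L_x$. So the lines $\mathbb P(L_x)$ form a two-dimensional family in one irreducible component of the surface $\{\phi_d=0\}\subset\mathbb P^3$. A general point of this component lies on infinitely many of its lines, all contained in the tangent plane. So the component is a plane.

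Thus all $L_x$ lie in $\ker ds$ for a fixed linear form $s\neq0$. The restriction of $\phi$ to a hyperplane $s=\text{const}$ has degree at least two, since $H$ has no isotropic subspace of dimension three. Its leading form vanishes on $L_x$ for each $x\in U$ in that hyperplane. A nonzero ternary form vanishes on only finitely many planes through the origin. So $L_x$ is locally a function of $s$, contradicting rank two.

If the rank is zero, then $L$ is constant and $H(L,L)\equiv0$, so $\phi$ has the form (I). Assume from now on that the rank is one.

\medskip\noindent\textbf{Step 3: the gradient along a leaf.}
After shrinking, $L=L(\sigma)$, where $\sigma:U\to\C$ is a submersion with connected level sets and $\sigma\mapsto L(\sigma)$ is an immersion. Put $E=\ker d\sigma\supset L$. We extend vectors of $L$ to sections $\xi(\sigma)$, and a prime denotes $d/d\sigma$. The map
\[
M:L\to V/L,\qquad M\xi=\xi'\bmod L,
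\]
is nonzero and depends only on $\sigma$. The splitting operator is $C^L_\xi X=d\sigma(X)\,M\xi$.

Fix $x\in U$. Choose $N$ with $d\sigma_x(N)=1$, and $Y\in E_x\setminus L_x$. The functions
\[
z_1=H_x(\xi,N),\qquad z_2=H_x(\xi,Y)
\]
are linear coordinates for $\xi\in L_x$. Write $M\xi=m_1N+m_2Y$, where $m_1,m_2$ are linear forms in $z$. Note that $m_1(\xi)=d\sigma_x(\xi')$.

Let $P_1(z)$ and $P_2(z)$ be the values of $d\phi_{x+\xi}-d\phi_x$ on $N$ and $Y$. Lemma~\ref{leaf} says that
\[
P_2=z_2,\qquad (1+m_1)P_1+m_2P_2=z_1 .
\]
The plane $L_x$ is isotropic for $H_{x+\xi}$. So $\det H_{x+\xi}$ is a nonzero constant times the square of the Jacobian determinant of $P=(P_1,P_2)$. Hence $P$ is a Keller map, with $P(0)=0$ and $dP_0=I$. It follows that $P_1=z_1+h(z_2)$, where $h$ is a polynomial divisible by $z_2^2$. Therefore
\begin{equation}\label{key}
(1+m_1)\,h(z_2)+z_1m_1+z_2m_2=0 .
\end{equation}
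After shrinking $U$, either $m_1\ne0$ at every point, or $m_1=0$ at every point.

\medskip\noindent\textbf{Step 4: the case $m_1\neq0$ does not occur.}
Comparing degrees in \eqref{key} gives $h=0$. Then $(m_1,m_2)$ is a nonzero multiple of $(z_2,-z_1)$, so $M$ is invertible. Since $h=0$ at every point,
\begin{equation}\label{lin}
d\phi_{y+\xi}=d\phi_y+H_y\xi\qquad(y\in U,\ \xi\in L_y).
\end{equation}
In particular $c(L,L,V)=0$.

Fix $x$ and take a section $\xi(\sigma)$ with $d\sigma_x(\xi')=-1$. The differential at $x$ of the map $y\mapsto y+\xi(\sigma(y))$ kills $\xi'$. Differentiating \eqref{lin} at $x$ along $\xi'$ therefore gives
\[
0=H_x\xi'+c_x(\xi',\xi,\cdot)-H_x\xi' .
\]
So $c_x(\xi,M\xi,\cdot)=0$ on the affine line $m_1(\xi)=-1$, and by homogeneity on all of $L_x$. The trilinear form $c_x(\xi_1,M\xi_2,M\xi_3)$ is then skew in its first two arguments and symmetric in its last two. Hence it is zero. As $M$ is onto and $x$ was arbitrary, $c(L,V,V)=0$ on $U$.

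It follows that $H_{y+\xi}=H_y$ for all $y\in U$ and $\xi\in L_y$. Differentiating this in the same way gives $c_x(\xi',\cdot,\cdot)=0$ whenever $m_1(\xi)=-1$. These vectors $\xi'$ span $V/L_x$. So $c=0$ on $U$, contradicting $d\ge3$.

\medskip\noindent\textbf{Step 5: the case $m_1=0$.}
Now $M$ has rank one and image $E/L$. So $E$ depends only on $\sigma$, and each level set of $\sigma$ is open in an affine hyperplane $Z_\sigma$.

By \eqref{key}, $m_2$ is a nonzero multiple of $z_2$. Thus $\ker M=\{z_2=0\}$. Choose a basis $e(\sigma),\xi(\sigma)$ of $L(\sigma)$ with $e$ spanning $\ker M$. Then
\[
H(L,L)=0,\qquad H(e,E)=0,\qquad E=L\oplus\C\xi' .
\]
For fixed $\sigma$ these identities hold on all of $Z_\sigma$. If $H(\xi,\xi')$ vanished at a point of $Z_\sigma$, we would have $H(L,E)=0$ there. This is impossible, since $H$ is nondegenerate and $\dim L+\dim E=5$. So the polynomial $H(\xi,\xi')$ is a nonzero constant on $Z_\sigma$.

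Write $Z_\sigma=\{\lambda_\sigma=0\}$, where $\lambda_\sigma$ is an affine function depending analytically on $\sigma$. Fix a value of $\sigma$ and a constant vector $N$ transverse to $Z_\sigma$. Differentiate the identities $H(\xi,\xi)=0$ and $\lambda_{\sigma(x)}(x)=0$ along $N$. On the chosen level set this gives
\[
c(\xi,\xi,N)=-2H(\xi,\xi')\,d\sigma(N),\qquad
\lambda'_\sigma\cdot d\sigma(N)=-d\lambda_\sigma(N).
\]
The first equation shows that $d\sigma(N)$ is the restriction of a polynomial on $Z_\sigma$. The right side of the second is a nonzero constant. Hence the affine function $\lambda_\sigma'$ is constant on $Z_\sigma$, which means that $d\lambda'_\sigma$ is a multiple of $d\lambda_\sigma$.

This holds for every $\sigma$, so the hyperplanes $Z_\sigma$ are parallel. They are level sets of a linear form $s$. On $U$, the field $H^{-1}ds$ is a multiple of $e$, which depends only on $s$ and lies in $\ker ds$. Lemma~\ref{pivot} gives the form (II).
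\end{proof}

\section{Consequences for the Hessian conjecture}

We use three standard facts. First, $\HC_2(\C)$ holds \cite{Dillen}. Second, an injective polynomial map $\C^n\to\C^n$ is an automorphism \cite{Rudin}. Third, whether a Keller map is an automorphism is unaffected by field extension, because its formal inverse is unique and is defined over the field of its coefficients.

\begin{proof}[Proof of Theorem~\ref{B}]
For the form (I), over any field of characteristic zero,
\[
\nabla\phi(z,u)=\bigl(F(u),\ (dF_u)^{\mathsf T}z+\nabla g(u)\bigr).
\]
The matrix $(dF_u)^{-1}$ is polynomial in $u$. So $\nabla\phi$ is the composition of an automorphism with $F\times\mathrm{id}$. Hence $\nabla\phi$ is an automorphism if and only if $F$ is.

For the form (II) over $\C$, we have $\nabla\phi=(s,\ t+\partial_s\psi,\ \nabla_y\psi)$. For each $s$ the map $\nabla_y\psi(s,\cdot)$ is injective, by $\HC_2(\C)$. So $\nabla\phi$ is injective and is an automorphism.

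Now let $\phi$ be a counterexample to $\HC_4(k)$. Let $k_0\subset k$ be the field generated by its coefficients, and embed $k_0$ in $\C$. By Theorem~\ref{A} and the preceding paragraphs, $\phi$ has the form (I) over $\C$, and $F$ is not an automorphism. The plane $L$ spanned by $\partial_{z_1},\partial_{z_2}$ satisfies $H(L,L)\equiv0$.

We claim that no other plane $L'$ has this property. If $L\cap L'=0$, then $\phi$ is affine in each of two complementary pairs of variables. So $\phi$ is quadratic, which is impossible. If $L\cap L'$ is a line, we can change the coordinates linearly, keeping $L$ as the $z$-plane, so that $L'$ is spanned by $\partial_{z_1}$ and $\partial_{u_1}$. Then $\phi$ still has the form (I), and $\partial F_1/\partial u_1=0$. The Keller condition makes $\partial F_1/\partial u_2$ and $\partial F_2/\partial u_1$ nonzero constants. So $F$ is a triangular automorphism, which is again impossible.

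By uniqueness, $L$ is fixed by every field automorphism of $\C$ over $k_0$. The fixed field of these automorphisms is $k_0$. So the reduced echelon basis of $L$, in the original coordinates, has entries in $k_0$. Extend it to a basis of $k_0^4$. In the corresponding coordinates $\phi$ has the form (I) over $k$. By the first paragraph, the resulting Keller map $F$ is a counterexample to $\JC_2(k)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{D}]
(a) By Theorem~\ref{B}, a counterexample has the form (I) over $k$, with $F$ not an automorphism. Its Hessian determinant in these coordinates is $(\det dF)^2$, and a $k$-linear change multiplies this by a square. So $\kappa$ is a square in $k$. Moh \cite{Moh} proved that plane Keller maps of degree at most $100$ are automorphisms. Hence $\deg\phi\ge\deg F+1\ge102$.

(b) If $\min(p,q)=0$, then $\phi$ is quadratic, as noted after Proposition~\ref{ren}. If $\min(p,q)=1$, apply Theorem~\ref{C} to $\phi$ or $-\phi$. Every real polynomial of the form (I) has signature $(2,2)$, so Theorem~\ref{B} with $k=\R$ gives the statement for that signature.

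Meng and Yang \cite{MY} give a polynomial $\Phi$ in five variables with integer coefficients and Hessian determinant $128$, whose gradient takes the same value at two rational points. By the cases just proved, its signature is $(3,2)$ or $(2,3)$. Adding positive or negative squares of new variables to $\pm\Phi$ gives a counterexample in every signature with $p,q\ge2$ and $p+q\ge5$.
\end{proof}

\end{document}
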